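\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[The recurrence threshold of balanced excited walks]{The recurrence threshold and the range of planar balanced excited random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

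\begin{document}
\begin{abstract}
We determine how fast the cookie strengths of a planar balanced excited random walk can grow before recurrence may fail. Suppose that the partial sums of the stack at $z$ lie in $[-B(|z|),A(|z|)]$, with $A,B$ nondecreasing. The walk is recurrent if $A(r)+B(r)\le\log\log\log r/\log\log\log\log r$ for large $r$, and this becomes false if the right side is multiplied by any constant greater than one. In particular, recurrence holds for all constants $A,B$, which removes Qin's condition $A+B<1+1/(2\pi+1)$. In all these environments the range is asymptotic to $\pi n/\log n$, almost surely and in every $L^p$ with $p<\infty$. The proof also gives recurrence of the horizontal-vertical walk for every positive flip probability and every initial labeling.
\end{abstract}
\maketitle

\section{Introduction}

Place at each vertex $z\in\ZZ^2$ a stack of cookies with strengths $\beta_{z,1},\beta_{z,2},\ldots\in[-1,1]$, and start a walk $S=(S_n)_{n\ge0}$ at any vertex. When it leaves $z$ for the $j$-th time, it moves to each horizontal neighbor with probability $(1+\beta_{z,j})/4$ and to each vertical neighbor with probability $(1-\beta_{z,j})/4$. Let $V_n=\{S_0,\ldots,S_{n-1}\}$ and $R_n=|V_n|$. We measure the stacks by nondecreasing functions $A,B:[0,\infty)\to[0,\infty)$ such that
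\begin{equation}\label{eq:budget}
 -B(|z|)\le\sum_{j=1}^m\beta_{z,j}\le A(|z|)\qquad(z\in\ZZ^2,\ m\ge1).
\end{equation}
With $\log_k$ denoting the $k$-fold iterated logarithm, put
\[
 \lambda(r)=\frac{\log_3r}{\log_4r}\quad\text{when }\log_3r\ge e,
\]
and $\lambda(r)=e$ for smaller $r$. This function is nondecreasing.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:budget}.
\begin{enumerate}
\item[(i)] If $A(r)+B(r)\le\lambda(r)$ for all large $r$, then almost surely every vertex is visited infinitely often. This applies to all constants $A,B$.
\item[(ii)] If $A(r)+B(r)\le(\log r)^{1/100}$ for all large $r$, then
\begin{equation}\label{eq:range}
 \frac{\log n}{n}R_n\longrightarrow\pi\qquad\text{a.s. and in }L^p,\quad1\le p<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

The bound in (i) is sharp, including its constant, however it is divided between $A$ and $B$.

\begin{theorem}\label{thm:transient}
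Let $\alpha_1,\alpha_2\ge0$ and $\alpha_1+\alpha_2>1$. At $z=(x,y)$, let the first $\lfloor\alpha_1\lambda(|z|)\rfloor$ cookies have strength $1$ if $|y|>|x|$, and let the first $\lfloor\alpha_2\lambda(|z|)\rfloor$ cookies have strength $-1$ if $|x|>|y|$. Let all other strengths be zero, so that \eqref{eq:budget} holds with $A=\alpha_1\lambda$ and $B=\alpha_2\lambda$. Then $|S_n|\to\infty$ almost surely.
\end{theorem}

Balanced excited walks were introduced by Benjamini, Kozma and Schapira \cite{BKS}, as driftless relatives of the walk of Benjamini and Wilson \cite{BW}. In the notation of Camarena, Panizo and Ram\'irez \cite{CPR}, the stack $(1,0,0,\ldots)$ gives the walk $M(2,1,2)$, and the stack $(1,-1,-1,\ldots)$ gives $M(2,1,1)$. In dimensions at least three, the last cases of the family $M(d,d_1,d_2)$ were recently shown to be transient \cite{PQ,Qin3}.

The closest earlier work is that of Qin \cite{Qin}, who proved recurrence when the total positive and negative strengths at each vertex are bounded by constants $A,B$ with $A+B<1+1/(2\pi+1)$. For cookies of one sign, that paper reaches $1+1/\pi$. Under the weaker hypothesis \eqref{eq:budget}, it treats constants with $A+B<1$. It also proves \eqref{eq:range}, the Dvoretzky--Erd\H os law \cite{DE}, for one cookie of a common strength at every vertex. Theorem \ref{thm:main} removes these restrictions, and Theorem \ref{thm:transient} locates the point at which recurrence fails.

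\subsection{Walks with a bounded charge}

We prove Theorem \ref{thm:main} for a larger class of walks. Let $(\FF_n)$ be a filtration with $\FF_0$ trivial and each $\FF_n$ generated by a countable partition. An adapted nearest-neighbor walk $S$ on $\ZZ^2$ is \emph{balanced} if, for some adapted $b_n\in[-1,1]$,
\[
 \PP(S_{n+1}-S_n=\pm e_1\mid\FF_n)=\frac{1+b_n}4,\qquad
 \PP(S_{n+1}-S_n=\pm e_2\mid\FF_n)=\frac{1-b_n}4
\]
for each choice of sign. A \emph{charge} for $S$ is an adapted integrable field $\mu_n(z)$ with $\mu_0=0$ and
\begin{equation}\label{eq:charge}
 \mu_{n+1}(z)=\mu_n(z)\ \text{ for }z\ne S_n,\qquad
 \EE[\mu_{n+1}(S_n)-\mu_n(S_n)\mid\FF_n]=b_n.
\end{equation}
For a cookie walk, the sum of the strengths eaten at $z$ before time $n$ is a charge. Theorem \ref{thm:main} is therefore a special case of the next result.

\begin{theorem}\label{thm:general}
Both parts of Theorem \ref{thm:main} hold for every balanced walk with a charge satisfying $-B(|z|)\le\mu_n(z)\le A(|z|)$ for all $n$ and $z$.
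\end{theorem}

This covers the horizontal-vertical walk of \cite{CGLL} with any flip probability $q\in(0,1]$ and any initial labels; see Corollary \ref{cor:hv}. For a single walker, Chan \cite{Chan} proved recurrence for arbitrary labels when $2/5<q<2/3$, and for independent uniform labels when $q>1/3$.

For $K\ge1$, let $\cW_K$ be the class of balanced walks, with any starting point, that have a charge with $|\mu_n(z)-\mu_m(z)|\le K$ for all $m,n,z$. The following estimate is the basis of all three theorems.

\begin{proposition}\label{prop:uniform}
There is a universal $C$ such that the following hold for $N\ge1$ and $n=2^N$.
\begin{enumerate}
\item[(a)] Every balanced walk satisfies $\EE R_n\le CnN^{-1/5}$.
\item[(b)] If $1\le K\le N^{1/40}$, every walk in $\cW_K$ satisfies $\EE R_n^p\le p!\,(Cn/N)^p$ for all integers $p\ge1$.
\end{enumerate}
\end{proposition}

Angel, Holmes and Ram\'irez \cite[Theorem 4.2]{AHR} proved $\EE R_n=O(n/\sqrt{\log\log n})$ for a class of walks containing $M(2,1,1)$. Part (a) improves their bound for $M(2,1,1)$ to $O(n/(\log n)^{1/5})$. The order $n/\log n$ in (b) was obtained in \cite{Qin} for total strengths with $AB<1$. In (b), the constant does not depend on $K$.

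\subsection{Proof strategy}

From \cite{Qin} we take the idea of evaluating the potential of the visited set at the position of the walk, and the kernel estimates in Lemma \ref{lem:kernel}. The drift of this potential has an anisotropic error. The bound for it in \cite{Qin} is of the same order as the main term, which leads to the condition $AB<1$. We show that the error is of smaller order.

First, a standard energy increment argument finds a range of scales over which the covariance of an arbitrary balanced walk hardly changes. This gives Proposition \ref{prop:uniform}(a). It follows that a walk in $\cW_K$ is nearly isotropic over long blocks, so that it is unlikely to hit a given distant vertex. We then split the error dyadically in time, as in the proof of the Rademacher--Menshov inequality, and bound each piece by the $\ell^2$ norm of the hitting probabilities. Roughly speaking, this squares any known bound on $\EE R_n/n$, until the order $1/\log n$ is reached. Sections \ref{sec:kernel} and \ref{sec:uniform} contain these estimates, and Section \ref{sec:range} deduces \eqref{eq:range}.

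Martingales that add the local state of the environment to the potential kernel appear in \cite{HP,Chan,Qin}. In Section \ref{sec:recurrence} we put the charge in an exponential weight instead. With $\kappa=A+B$, this shows that the walk returns to the origin before $\log|S|$ triples with conditional probability at least $(C\kappa)^{-\kappa}$. There are about $\log_2r$ such trials up to radius $r$, so the relevant comparison is between $\kappa\log\kappa$ and $\log_3r$.

Section \ref{sec:transience} reverses the argument. A recurrent walk must often use up the cookies in a shell later than those in almost all nearby inner shells. In the environment of Theorem \ref{thm:transient}, this has probability at most $\kappa^{-(1-o(1))\kappa}$. The threshold was suggested by the Ray--Knight description of one-dimensional cookie walks, surveyed in \cite{KZ}, although the proofs do not use it. Section \ref{sec:extensions} gives applications.

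Constants $c,C>0$ are universal unless a dependence is indicated, and may vary between occurrences. We write $t_\pm=\max(\pm t,0)$, and $L_n(z)$ for the number of $j<n$ with $S_j=z$.

\section{Potential kernel estimates}\label{sec:kernel}

For a balanced walk, the two coordinates of $S_n-S_0$ are uncorrelated martingales with variances $\frac12\EE\sum_{j<n}(1\pm b_j)$, and $|S_n-S_0|^2-n$ is a martingale. Hence the mean time to reach distance $r$ from $S_0$ is at most $(r+1)^2$, and
\begin{equation}\label{eq:doob}
 \PP\Bigl(\max_{j\le n}|S_j-S_0|>t\sqrt n\Bigr)\le t^{-2}.
\end{equation}

Let $P$ be the simple random walk operator, and set
\[
 Dg(z)=\tfrac14\bigl(g(z+e_1)+g(z-e_1)-g(z+e_2)-g(z-e_2)\bigr).
\]
The potential kernel $a\ge0$ satisfies $a(0)=0$, $(P-I)a=\one_{\{0\}}$, and
\begin{equation}\label{eq:a}
 a(z)=\frac2\pi\log|z|+c_a+O(|z|^{-2});
\end{equation}
see \cite[Section 4.4]{LL}. In particular, $a$ changes by at most $C/(1+|z|)$ in one step from $z$. With $d=Da$, every balanced walk satisfies
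\begin{equation}\label{eq:drift}
 \EE[a(S_{j+1}-z)-a(S_j-z)\mid\FF_j]=\one_{\{S_j=z\}}+b_jd(S_j-z).
\end{equation}

\begin{lemma}[{\cite[Lemmas 2.1 and 2.2 and their proofs]{Qin}}]\label{lem:kernel}
We have $d(y,x)=-d(x,y)$, so $d(0)=0$. For finitely supported $g$,
\begin{equation}\label{eq:l2}
 \|d*g\|_2\le\|g\|_2.
\end{equation}
For $z=(x,y)\ne0$ and $r\ge2$,
\begin{equation}\label{eq:d}
 d(z)=\frac{y^2-x^2}{\pi|z|^4}+O(|z|^{-4}),\qquad
 \sum_{|z|\le r}d_\pm(z)=\frac2\pi\log r+O(1).
\end{equation}
For every finite nonempty $E\subset\ZZ^2$ and every $w\in\ZZ^2$,
\begin{equation}\label{eq:packing}
 \sum_{z\in E}a(w-z)\ge\frac1\pi|E|\log|E|-C|E|.
\end{equation}
\end{lemma}

Here \eqref{eq:l2} holds because the Fourier transform of $d$ is $(\cos\xi_2-\cos\xi_1)/(2-\cos\xi_1-\cos\xi_2)$, which has modulus at most one. The estimates \eqref{eq:d} come from the expansion of $a$ in \cite{KS}, and \eqref{eq:packing} follows from \eqref{eq:a} by ordering $E$ by distance from $w$.

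By \eqref{eq:a} and \eqref{eq:d}, $\sum_{a(z)\le t}d_\pm(z)=t+O(1)$ for $t\ge0$. Integration by parts gives, for every monotone $\phi\ge0$ on a bounded interval $I\subset[0,\infty)$,
\begin{equation}\label{eq:parts}
 \sum_{z:\,a(z)\in I}\phi(a(z))\,d_\pm(z)=\int_I\phi(t)\,dt+O\bigl(\sup_I\phi\bigr).
\end{equation}

We use two properties of $\cW_K$ throughout. First, it is closed under translation and restarting: given $\FF_s$, for a finite stopping time $s$, the walk $(S_{s+n})$ has the charge $\mu_{s+n}-\mu_s$. Thus estimates for $\cW_K$ also hold conditionally. Second, an estimate up to a stopping time requires the bound $K$ only at vertices that the walk can leave before that time. Indeed, afterwards we may freeze the charge and continue by simple random walk.

By \eqref{eq:charge}, $\EE\sum_{j<\tau}b_jg(S_j)=\EE\sum_z\mu_\tau(z)g(z)$ for any function $g$ and any bounded stopping time $\tau$. Since $\mu_\tau$ vanishes outside $V_\tau$, every walk in $\cW_K$ satisfies
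\begin{equation}\label{eq:basic}
 \Bigl|\EE\sum_{j<\tau}b_jg(S_j)\Bigr|\le K\sum_z|g(z)|\,\PP(z\in V_\tau).
\end{equation}
Our first application says that, over a block with small range, convexity outweighs the drift of $a$.

\begin{lemma}\label{lem:block}
There are $c_0>0$ and $C_0\ge2$ with the following property. Let $S\in\cW_K$, $\ell\ge C_0$ and $r=|S_0|\ge\ell^2$. If $C_0K\,\EE R_\ell/\ell\le|\theta|\le1$, then
\[
 \EE\exp\bigl(\theta(a(S_\ell)-a(S_0))\bigr)\ge1+c_0\theta^2\ell/r^2.
\]
\end{lemma}

\begin{proof}
Put $\xi=a(S_\ell)-a(S_0)$. By \eqref{eq:drift}, \eqref{eq:d} and \eqref{eq:basic},
\[
 |\EE\xi|\le CK\,\EE R_\ell/r^2\le C|\theta|\ell/(C_0r^2).
\]
By \eqref{eq:basic} with $g=1$, both coordinates of $S_\ell-S_0$ have variance at least $\ell/4$. Also,
\[
 \xi=\frac2{\pi r^2}\,S_0\cdot(S_\ell-S_0)+O(\ell^2/r^2),
\]
and $\ell^2/r^2\le1/r$. For large $\ell$ we therefore have $\EE\xi^2\ge c\ell/r^2$ and $|\xi|\le1$. Apply $e^y\ge1+y+y^2/3$, valid for $|y|\le1$, and take $C_0$ large.
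\end{proof}

\section{Uniform range estimates}\label{sec:uniform}

\subsection{Arbitrary balanced walks}

\begin{proof}[Proof of Proposition \ref{prop:uniform}(a)]
We may assume that $N$ is large. Put $M=\lfloor N^{1/5}\rfloor$ and $\delta=N^{-2/5}$. For a dyadic interval of integers $I\subset[0,n)$ with left endpoint $s(I)$, let
\[
 \bar b_I=\EE\Bigl[\frac1{|I|}\sum_{j\in I}b_j\Bigm|\FF_{s(I)}\Bigr].
\]
Let $E_k\in[0,1]$ be the average of $\EE\bar b_I^2$ over the dyadic intervals of length $2^k$. Given $\FF_{s(I)}$, the average of $\bar b_J$ over the dyadic $J\subset I$ of a fixed length has mean $\bar b_I$. Hence the average of $\EE(\bar b_J-\bar b_I)^2$ over pairs $J\subset I$ of lengths $2^{k-M}$ and $2^k$ equals $E_{k-M}-E_k$. These differences telescope over $k=M,2M,\ldots,\lfloor N/M\rfloor M$, so one of them is at most $2M/N\le2\delta^2$. Fix such a $k$, and put $m=2^k$ and $\ell=2^{k-M}$. Then
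\begin{equation}\label{eq:goodscale}
 \text{the average of }\EE|\bar b_J-\bar b_I|\text{ over these pairs is at most }2\delta.
\end{equation}

Fix $I$ of length $m$ and condition on $\FF_{s(I)}$. Put $\sigma_1=(1+\bar b_I)/2+\delta$, $\sigma_2=(1-\bar b_I)/2+\delta$ and $t_0=\ell2^{M/2}$. On $\RR^2$ define
\[
 \varphi_t(x)=\frac1t\exp\Bigl(-\frac{x_1^2}{2\sigma_1t}-\frac{x_2^2}{2\sigma_2t}\Bigr),\qquad
 g=\frac1M\int_{t_0}^m\varphi_t\,dt,\qquad
 \mathcal L=\tfrac12(\sigma_1\partial_1^2+\sigma_2\partial_2^2).
\]
For $|x|\le\rho:=\sqrt{\delta t_0}$ we have $g(x)\ge e^{-1/2}(\log2)/2\ge1/5$. Since $\partial_t\varphi_t=\mathcal L\varphi_t$, we have $\mathcal Lg\le\varphi_m/M$. Gaussian scaling gives the following bounds in $L^1(\RR^2)$:
\[
 \|g\|_1\le\frac{Cm}M,\qquad\|(\mathcal Lg)_+\|_1\le\frac CM,\qquad
 \|\partial_i^2g\|_1\le\frac C{\delta^{1/2}},\qquad
 \|\nabla^3g\|_1\le\frac C{\delta^{3/2}t_0^{1/2}}.
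\]
For a dyadic $J\subset I$ of length $\ell$, write $s=s(J)$ and
\[
 \Delta_J(x)=\EE[g(S_{s+\ell}-x)-g(S_s-x)\mid\FF_s].
\]
Given $\FF_s$, the increment $S_{s+\ell}-S_s$ is centered. Its covariance matrix is diagonal with entries $\ell(1\pm\bar b_J)/2$, and its third absolute moment is at most $C\ell^{3/2}$. Taylor's formula, integrated over $x$, gives
\[
 \int(\Delta_J(x))_+\,dx\le C\ell\Bigl(\frac1M+\frac{|\bar b_J-\bar b_I|+\delta}{\delta^{1/2}}+\frac{2^{-M/4}}{\delta^{3/2}}\Bigr).
\]
Let $\Omega_I\subset\RR^2$ be the union of the discs of radius $\rho$ about the points $S_{s(J)}$, $J\subset I$. Stopping at the first $s(J)$ with $|S_{s(J)}-x|\le\rho$ shows that
\[
 \tfrac15\PP(x\in\Omega_I)\le g(S_{s(I)}-x)+\sum_{J\subset I}\EE(\Delta_J(x))_+.
\]
Integrate over $x$, remove the conditioning, sum over $I$ and use \eqref{eq:goodscale}. The sum of the expected areas of the sets $\Omega_I$ is then at most $CnN^{-1/5}$.

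If $j\in J\subset I$ and $|S_j-S_{s(J)}|\le\rho/2$, the unit square centered at $S_j$ lies in $\Omega_I$, because $\rho\ge2$. By \eqref{eq:doob}, the expected number of other times $j<n$ is at most $4n\ell/\rho^2=4n\delta^{-1}2^{-M/2}\le CnN^{-1/5}$. Adding the two bounds proves (a).
\end{proof}

\subsection{Hitting probabilities}

For integers $l\ge1$, put
\[
 \eps_K(l)=\max\Bigl\{\frac1l,\ \sup_{S\in\cW_K}\frac{\EE R_{2^l}}{2^l}\Bigr\}.
\]
Restarting at time $2^l$ shows that $\eps_K$ is nonincreasing. We have $\eps_K(1)=1$, and we have just proved that $\eps_K(l)\le Cl^{-1/5}$.

\begin{lemma}\label{lem:hitting}
For $S\in\cW_K$, $k\ge8$ and $m=2^k$,
\[
 \sum_z\PP(z\in V_m)^2\le CK\,\eps_K(\lfloor k/8\rfloor)^2\,m\log k.
\]
\end{lemma}

\begin{proof}
Write $p(z)=\PP(z\in V_m)$, $l=\lfloor k/8\rfloor$, $\ell=2^l$, $\eps=\eps_K(l)$ and $\theta=C_0K\eps\ge1/k$. Since $\sum_zp(z)\le\eps m$, the claim is immediate if $\theta>1$ or if $k$ is bounded. Assume that $\theta\le1$ and that $k$ is large. We show that
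\begin{equation}\label{eq:pz}
 p(z)\le C\theta\log k\qquad\text{if }|z-S_0|\ge\sqrt m/k.
\end{equation}
This suffices, since it gives $\sum_zp(z)^2\le Cm/k^2+C\theta\eps m\log k$.

If $|z-S_0|>k\sqrt m$, then \eqref{eq:pz} follows from \eqref{eq:doob}. Otherwise, let $\sigma$ be the minimum of $m$ and the first multiple $j$ of $\ell$ with $|S_j-z|\notin(\ell^2,2k\sqrt m]$. Let $a_*$ be the maximum of $a(y)$ over $|y|\le3k\sqrt m$, and put
\[
 Y_j=\exp\bigl(\theta(a(S_j-z)-a_*)\bigr).
\]
Then $Y_j\le1$ for $j\le\sigma$, and $1-Y_0\le C\theta\log k$ by \eqref{eq:a}. Lemma \ref{lem:block}, applied to $S-z$, shows that $(Y_{i\ell\wedge\sigma})_{i\ge0}$ is a submartingale. If $|S_\sigma-z|\le\ell^2\le m^{1/4}$, then $Y_\sigma\le e^{-c\theta k}\le e^{-c}$. Therefore
\[
 \PP(|S_\sigma-z|\le\ell^2)\le C\,\EE(1-Y_\sigma)\le C\theta\log k.
\]
If $z\in V_m$, the walk is within distance $\ell$ of $z$ at some multiple of $\ell$ before time $m$. So either $|S_\sigma-z|\le\ell^2$, or $\max_{j\le m}|S_j-S_0|>k\sqrt m$. The second event has probability at most $k^{-2}\le\theta$, and \eqref{eq:pz} follows.
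\end{proof}

\subsection{The potential of a growing set}

A \emph{growing set} is a sequence $(U_j)$ such that $U_0=\varnothing$, each $U_{j+1}$ is $\FF_j$-measurable, and $U_j\subset U_{j+1}\subset U_j\cup\{S_j\}$. The largest one is $(V_j)$. Define
\[
 \Phi_n=\sum_{z\in U_n}a(S_n-z),\qquad \Theta_n=\sum_{j<n}\one_{\{S_j\in U_{j+1}\}}.
\]
For $U=V$ we have $\Theta_n=n$.

\begin{lemma}\label{lem:error}
Let $S\in\cW_K$, $n=2^N$ and $\Lambda=K^3\log(2N)$. For every growing set,
\[
 |\EE\Phi_n-\EE\Theta_n|\le C\sqrt{\Lambda\,n\,\EE R_n}\;\sum_{l=1}^N\eps_K(l).
\]
\end{lemma}

\begin{proof}
Since $a(0)=d(0)=0$, identity \eqref{eq:drift} gives
\[
 \EE\Phi_n-\EE\Theta_n=\EE\sum_{j<n}b_j(d*\one_{U_j})(S_j).
\]
For $0\le k<N$ and $m=2^k$, call $J=[s,s+m)\subset[0,n)$ a right half of level $k$ if $s$ is an odd multiple of $m$. Put $E_J=U_s\setminus U_{s-m}$. The binary expansion of $j$ shows that $U_j$ is the disjoint union of the sets $E_J$ over all right halves $J$ containing $j$. The last display therefore equals
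\[
 \sum_J\EE\sum_{j\in J}b_j(d*\one_{E_J})(S_j).
\]
The set $E_J$ is known at time $s$. Let $p_J(z)$ be the probability, given $\FF_s$, that $z$ is visited during $J$. By \eqref{eq:basic}, Cauchy--Schwarz and \eqref{eq:l2},
\[
 \Bigl|\EE\Bigl[\sum_{j\in J}b_j(d*\one_{E_J})(S_j)\Bigm|\FF_s\Bigr]\Bigr|
 \le K\|p_J\|_2|E_J|^{1/2}\le C\sqrt\Lambda\;\eps_K(l_k)\sqrt{m|E_J|},
\]
where $l_k=\max(1,\lfloor k/8\rfloor)$. The second inequality is Lemma \ref{lem:hitting} for $k\ge8$, and is trivial for $k<8$. At level $k$ there are $n/(2m)$ sets $E_J$, and they are disjoint subsets of $V_n$. Thus the sum of $\EE\sqrt{m|E_J|}$ over this level is at most $\sqrt{n\EE R_n}$. Now sum over $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}(b)]
For the moment let $K\ge1$ be arbitrary. Take $U=V$ and put $x=\EE R_n/n$. If $x\ge1/N$, then \eqref{eq:packing} and Jensen's inequality give
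\begin{equation}\label{eq:philower}
 \EE\Phi_n\ge\frac{\EE R_n}\pi\bigl(\log n-\log N-C\bigr).
\end{equation}
For large $N$, the right side is at least $xnN/5$. Lemma \ref{lem:error} then yields
\[
 xN/5\le1+C\sqrt{\Lambda x}\sum_{l\le N}\eps_K(l).
\]
Solving for $x$ and taking the supremum over $\cW_K$, we obtain
\begin{equation}\label{eq:recursion}
 \eps_K(N)\le\frac CN+C\Lambda\Bigl(\frac1N\sum_{l=1}^N\eps_K(l)\Bigr)^2.
\end{equation}
After increasing $C$, this holds for all $N\ge1$.

Fix $N$. Inequality \eqref{eq:recursion} also holds with any $l\le N$ in place of $N$ and with the same $\Lambda$. Starting from $\eps_K(l)\le Cl^{-1/5}$, three applications give in turn
\begin{equation}\label{eq:iterates}
 \eps_K(l)\le C\Lambda l^{-2/5},\qquad
 \eps_K(l)\le C\Lambda^3l^{-4/5},\qquad
 \eps_K(l)\le C/l+C\Lambda^7l^{-8/5}
\end{equation}
for all $l\le N$. If $K\le N^{1/40}$, then $\Lambda^7\le N^{21/40}\log^7(2N)\le CN^{3/5}$. Hence $\eps_K(N)\le C/N$, which is the case $p=1$.

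Higher moments follow by Kac's argument, as in \cite[Lemma 3.1]{Qin}. With $\iota_j=\one_{\{S_j\notin V_j\}}$,
\[
 R_n^p\le p!\sum_{j_1\le\cdots\le j_p<n}\iota_{j_1}\cdots\iota_{j_p},\qquad
 \EE\Bigl[\sum_{i\le j<n}\iota_j\Bigm|\FF_i\Bigr]\le n\eps_K(N).
\]
Apply the second bound to the sums over $j_p,\ldots,j_1$ in this order.
\end{proof}

We also need the leading constant, and a lower bound for growing sets.

\begin{proposition}\label{prop:mean}
Let $n=2^N$, $1\le K\le N^{1/100}$ and $S\in\cW_K$. Every growing set satisfies
\begin{equation}\label{eq:growing}
 \frac{\log n}\pi\,\EE|U_n|\ge\EE\Theta_n-CnN^{-1/6}.
\end{equation}
Moreover, $\bigl|\frac{\log n}n\EE R_n-\pi\bigr|\le CN^{-1/6}$.
\end{proposition}

\begin{proof}
We may assume that $N$ is large. By Lemma \ref{lem:error}, the bound $\EE R_n\le Cn/N$, and the middle estimate in \eqref{eq:iterates},
\begin{equation}\label{eq:smallerror}
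 |\EE\Phi_n-\EE\Theta_n|\le C\Lambda^{7/2}nN^{-3/10}\le CnN^{-1/6}.
\end{equation}
Outside an event of probability $N^{-2}$, the path up to time $n$ has diameter at most $2N\sqrt n$. In that case $\Phi_n\le|U_n|(\pi^{-1}\log n+C\log N)$, while $\Phi_n\le CnN$ always. Thus
\[
 \EE\Phi_n\le\frac{\log n}\pi\EE|U_n|+Cn\frac{\log N}N,
\]
and \eqref{eq:growing} follows. Taking $U=V$ gives the required lower bound on $\EE R_n$. In particular $\EE R_n\ge n/N$, so \eqref{eq:philower} and \eqref{eq:smallerror} give the upper bound.
\end{proof}

\section{The range}\label{sec:range}

\begin{proof}[Proof of Theorem \ref{thm:general}, part (ii)]
We show that, for every integer $p\ge2$ and all large $n$,
\begin{equation}\label{eq:rate}
 \Bigl\|\frac{\log n}nR_n-\pi\Bigr\|_{L^p}\le C_p(\log n)^{-1/6}.
\end{equation}
Choose $m=2^k$ with $m\le n/\sqrt{\log n}<2m$. Put $M=\lfloor n/m\rfloor$, which is of order $\sqrt k$. For large $n$, the first $2n$ steps are those of a walk in $\cW_K$ with $K=k^{1/100}$.

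Let $X_i=R_{(i+1)m}-R_{im}$. Then $0\le R_n-\sum_{i<M}X_i\le X_M$. Proposition \ref{prop:uniform}(b) gives $\|X_i\|_{L^p}\le C_pm/k$ for $i\le M$, and hence $\|R_n\|_{L^p}\le C_pn/k$. By Burkholder's inequality,
\[
 \Bigl\|R_n-\sum_{i<M}\EE[X_i\mid\FF_{im}]\Bigr\|_{L^p}\le C_p\sqrt M\,\frac mk\le C_p\frac nk\,k^{-1/4}.
\]
Let $p_i(z)$ be the probability, given $\FF_{im}$, that $z$ is visited during $[im,(i+1)m)$. By Proposition \ref{prop:mean},
\[
 \EE[X_i\mid\FF_{im}]=\frac{\pi m}{\log m}\bigl(1+O(k^{-1/6})\bigr)-\sum_{z\in V_{im}}p_i(z).
\]
For large $k$ we have $K\le\lfloor k/8\rfloor^{1/40}$, so $\eps_K(\lfloor k/8\rfloor)\le C/k$. By Lemma \ref{lem:hitting} and Cauchy--Schwarz, the last sum is at most $Ck^{-1}\sqrt{KmR_n\log k}$ for $i<M$. The total of these sums over $i<M$ has $L^p$ norm at most
\[
 C_p\frac nk\sqrt{\frac{KM\log k}k}\le C_p\frac nk\,k^{-1/6}.
\]
Since $Mm/\log m=(1+O(k^{-1/2}))\,n/\log n$, this proves \eqref{eq:rate}.

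Take $p=12$ in \eqref{eq:rate}. The Borel--Cantelli lemma gives almost sure convergence along $\lfloor(1+\delta)^j\rfloor$, for each $\delta>0$. Since $R_n$ is nondecreasing, letting $\delta\to0$ along a sequence gives the full limit.
\end{proof}

\section{Recurrence}\label{sec:recurrence}

\begin{lemma}\label{lem:dichotomy}
Suppose that a balanced walk has a charge that is bounded at each vertex by a constant depending on the vertex. Almost surely, if one vertex is visited infinitely often, then all are.
\end{lemma}

\begin{proof}
The process $\sum_{j<n}b_j\one_{\{S_j=z\}}-\mu_n(z)$ is a martingale with bounded increments, which moves only at departures from $z$. On $\{L_n(z)\to\infty\}$, the martingale strong law therefore gives $\sum_{j<n}b_j\one_{\{S_j=z\}}=o(L_n(z))$. Both series $\sum_j(1\pm b_j)\one_{\{S_j=z\}}$ then diverge. By L\'evy's conditional Borel--Cantelli lemma, each neighbor of $z$ is visited infinitely often. The claim follows by induction on the distance from $z$.
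\end{proof}

\begin{proposition}\label{prop:return}
There is a universal $C$ with the following property. Let $A,B\ge0$ be constants, let $T\ge C$, and let $\max(1,A+B)\le\kappa\le\sqrt{\log T}$. Consider a balanced walk whose charge satisfies $-B\le\mu_n(z)\le A$ for all $n$ whenever $a(z)<T+1$. Let $s$ be a finite stopping time such that $a(S_j)\le T/2$ for all $j\le s$. Given $\FF_s$, the walk visits the origin at some time $j\ge s$ before leaving $\{a<T+1\}$ with probability at least $(C\kappa)^{-\kappa}$.
\end{proposition}

\begin{proof}
Condition on $\FF_s$ and count time from $s$. We do not reset the charge, so $\mu_0$ is now supported in $\{a\le T/2\}$. Put $h=T/(C_1\kappa)$, where $C_1\ge4$ is a universal constant chosen below, and take $T$ large. Define a convex function by
\[
 f(u)=\begin{cases}0,&u\le0,\\ e^{u/h}-1,&0\le u\le h,\\ eu/h-1,&u\ge h.\end{cases}
\]
Let $\psi=f'/f$ on $[h/2,\infty)$, and $\psi=0$ elsewhere. On $[h/2,\infty)$, the function $\psi$ is decreasing and at most $3/h$. Set
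\[
 u_n=T-a(S_n),\qquad
 \Gamma_n=\sum_z\psi(T-a(z))\,d(z)\,\mu_n(z),\qquad
 Z_n=f(u_n)e^{\Gamma_n}.
\]
Since $d\mu_n\le Ad_++Bd_-$ wherever $a<T+1$, estimate \eqref{eq:parts} gives
\[
 \Gamma_n\le\kappa\Bigl(\log\frac{f(T)}{f(h/2)}+C\Bigr)\le\kappa\log(C_2\kappa)
\]
for a universal $C_2$. Thus $Z_n\le Z_*:=f(T)(C_2\kappa)^\kappa$. On $[T/2,T]$ we have $\psi\le C/T$, so $\Gamma_0\ge-C\kappa$. Also $f(u_0)\ge f(T/2)\ge f(T)/3$. Hence, for a universal $C_3$,
\begin{equation}\label{eq:Zzero}
 Z_0\ge(C_3\kappa)^{-\kappa}Z_*.
\end{equation}

\emph{Steps away from the boundary.} Suppose that $S_n=z\ne0$ and $u_n\ge h/2$. Put $v=\psi(u_n)(u_{n+1}-u_n)$ and $y=\Gamma_{n+1}-\Gamma_n$. Then
\[
 |v|\le\frac C{h|z|}\le1,\qquad|y|\le\frac{C\kappa}{h|z|^2}\le1.
\]
By \eqref{eq:drift} and \eqref{eq:charge}, the conditional means of $v$ and $y$ are $-\psi(u_n)b_nd(z)$ and $\psi(u_n)b_nd(z)$, so they cancel. Convexity gives $Z_{n+1}\ge Z_n(1+v)(1+y)$, and therefore
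\begin{equation}\label{eq:bulk}
 \EE[Z_{n+1}\mid\FF_n]\ge Z_n-C\kappa h^{-2}Z_*|S_n|^{-3}.
\end{equation}

\emph{Blocks near the boundary.} Let $\ell=2^{\lfloor T/2\rfloor}$. A vertex with $a(z)\ge T/2$ has $|z|\ge ce^{\pi T/4}\ge\ell^2$. So $a$ varies by at most $1/2$ along any $\ell$ steps from such a vertex.

Suppose that $0<u_n\le3h/4$, and put $r=|S_n|$. During the next $\ell$ steps the walk stays in $\{T-h\le a<T+1\}$, so these steps belong to a walk in $\cW_\kappa$. By Proposition \ref{prop:uniform}(b), their expected range is at most $C\ell/T$. If $C_1$ is large, Lemma \ref{lem:block} applies with $\theta=-1/h$. Since $f(u)\ge e^{u/h}-1$ for $u\le h$, it gives
\[
 \EE[f(u_{n+\ell})\mid\FF_n]\ge f(u_n)+\frac{c_0\ell}{h^2r^2}.
\]
Each vertex visited in the block changes $\Gamma$ by at most $C\kappa/(hr^2)$ in total. Hence
\[
 \EE\bigl[|\Gamma_{n+\ell}-\Gamma_n|\bigm|\FF_n\bigr]\le\frac{C\kappa\ell}{hTr^2}=\frac C{C_1}\cdot\frac\ell{h^2r^2},
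\]
where $C$ does not depend on $C_1$. We have $0\le f(u_{n+\ell})\le e$ and $e^t\ge1-|t|$. Fixing $C_1$ large therefore gives
\begin{equation}\label{eq:layer}
 \EE[Z_{n+\ell}\mid\FF_n]\ge Z_n.
\end{equation}

\emph{Optional stopping.} Let $\tau$ be the hitting time of the origin, and let $\sigma$ be the first multiple of $\ell$ with $u_\sigma\le0$. The walk remains in $\{a<T+1\}$ up to time $\sigma$, so $\sigma$ is almost surely finite. A block of length $\ell$ that starts with $u_n>3h/4$ stays in $\{u\ge h/2\}$, and we use \eqref{eq:bulk} at each of its steps before $\tau$. Any other block that starts before $\sigma$ avoids the origin, and we use \eqref{eq:layer}. Since $Z$ is bounded and $Z_\sigma=0$, summing over blocks gives
\begin{equation}\label{eq:stopped}
 Z_0\le Z_*\Bigl(\PP(\tau<\sigma)+C\kappa h^{-2}\,\EE\sum_{j<\tau\wedge\sigma}|S_j|^{-3}\Bigr).
\end{equation}
For $a(z)<T+1$, apply \eqref{eq:drift} and \eqref{eq:basic} up to $\sigma\wedge n$ and let $n\to\infty$. This gives
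\[
 \EE L_\sigma(z)\le CT+\kappa\sum_{w:\,a(w)<T+1}|d(w-z)|\le C\kappa T.
\]
As $\sum_{z\ne0}|z|^{-3}<\infty$, the second term in the parentheses in \eqref{eq:stopped} is at most $C\kappa^2T/h^2\le C\kappa^4/T$. The assumption $\kappa\le\sqrt{\log T}$ implies $(C_3\kappa)^\kappa=T^{o(1)}$. So for large $T$, \eqref{eq:Zzero} and \eqref{eq:stopped} give $\PP(\tau<\sigma)\ge\frac12(C_3\kappa)^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}, part (i)]
Let $T_k=3^k$, and let $\tau_k<\infty$ be the exit time from $\{a<T_k+1\}$. For large $k$, this set lies in the disc of radius $r_k=e^{2T_k}$ about the origin. Also $a(S_j)\le T_k/2$ for $j\le\tau_{k-1}$. Apply Proposition \ref{prop:return} with $s=\tau_{k-1}$, with the constants $A(r_k)$ and $B(r_k)$, and with
\[
 \kappa=\lambda(r_k)=\frac{\log k+O(1)}{\log_2k}.
\]
For large $k$,
\[
 \kappa\log(C\kappa)=\bigl(\log k+O(1)\bigr)\Bigl(1-\frac{\log_3k+O(1)}{\log_2k}\Bigr)\le\log k.
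\]
Given $\FF_{\tau_{k-1}}$, the origin is therefore visited during $[\tau_{k-1},\tau_k)$ with probability at least $1/k$. By the conditional Borel--Cantelli lemma, it is visited infinitely often. Lemma \ref{lem:dichotomy} finishes the proof.
\end{proof}

\section{Transience}\label{sec:transience}

In this section $S$ is the walk of Theorem \ref{thm:transient}, and $\gamma=\alpha_1+\alpha_2>1$. If $|x|\ne|y|$, then $|y^2-x^2|\ge|z|$. By Lemma \ref{lem:kernel}, $d(z)$ thus has the sign of $|y|-|x|$ for large $|z|$. Consequently, $b_nd(S_n)\ge0$ outside a finite set.

Define the shells $\cA_i=\{z:i\le a(z)<i+1\}$, and put $r_i=e^{\pi i/2}$. For large $i$, the norms of the vertices in $\cA_i$ are of order $r_i$, and $|\cA_i|$ is of order $r_i^2$. Let $K_i=\lceil\gamma\lambda(r_i^3)\rceil=O_\gamma(\log i)$. Call $z\in\cA_i$ \emph{saturated} at time $n$ if $L_n(z)\ge K_i$. All nonzero cookies at a saturated vertex have been eaten.

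Fix $\epsilon\in(0,1)$. Let $\vartheta_i$ be the first time at which at most $\epsilon|\cA_i|$ vertices of $\cA_i$ are unsaturated, and let $N_i(n)=\sum_{z\in\cA_i}L_n(z)$.

\begin{lemma}\label{lem:saturation}
There are $c_\epsilon,C_\epsilon>0$ such that, for all sufficiently large $i$,
\[
 \PP\bigl(N_i(\vartheta_i)>C_\epsilon\,i\,r_i^2\bigr)\le e^{-c_\epsilon i}.
\]
\end{lemma}

\begin{proof}
Write $r=r_i$. Restart the walk at a stopping time before $\vartheta_i$ at which it lies in $\cA_i$, and work conditionally on the past. The set $W$ of unsaturated vertices of $\cA_i$ has $|W|\ge c\epsilon r^2$.

Put $H=a*\one_W$. By \eqref{eq:a} and \eqref{eq:packing}, there is $C'=C'(\epsilon)$ such that $H(S_0)\le|W|(i+C')$, and $H\ge|W|(i-C')$ everywhere. Choose $Q=Q(\epsilon)$ so that $H(x)\ge|W|(i+3C'+2)$ whenever $|x-S_0|\ge Qr$. Let $n=2^N$ be the least power of two that is at least $2(Qr+1)^2$. Let $\sigma$ be the minimum of $n$ and the time at which the walk reaches distance $Qr$ from $S_0$. This distance is reached by time $n$ with probability at least $1/2$, so
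\[
 \EE H(S_\sigma)-H(S_0)\ge|W|.
\]
The first $n$ steps stay within distance $r^3$ of the origin. They therefore belong to a walk in $\cW_{K_i}$. Here $N$ is of order $i$, and $K_i\le N^{1/100}$ for large $i$. By \eqref{eq:drift}, \eqref{eq:basic}, \eqref{eq:l2} and Proposition \ref{prop:uniform}(b),
\[
 \EE\sum_{j<n}\one_W(S_j)\ge|W|-K_i\sqrt{|W|\,\EE R_n}=|W|-o(r^2).
\]

Let $U_j$ be the set of vertices of $W$ that the restarted walk has left at least $K_i$ times before time $j$. This is a growing set, and
\[
 \Theta_n\ge\sum_{j<n}\one_W(S_j)-K_iR_n.
\]
Hence \eqref{eq:growing} gives $\EE|U_n|\ge c_\epsilon r^2/i$. On the other hand, $\EE|U_n|^2\le\EE R_n^2\le C_\epsilon r^4/i^2$. By the Paley--Zygmund inequality, there is $c'=c'(\epsilon)>0$ such that, with probability at least $c'$, these $n$ steps newly saturate at least $c'r^2/i$ vertices of $\cA_i$. Call the block of $n$ steps successful in that case.

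Return to the original walk. Start a block at its first visit to $\cA_i$. Start each later block at the first visit to $\cA_i$ not covered by earlier blocks, as long as this visit precedes $\vartheta_i$. At most $Ci/c'$ blocks can be successful, and each block is successful with conditional probability at least $c'$. By comparison with a binomial variable, more than $C_\epsilon i$ blocks are started with probability at most $e^{-c_\epsilon i}$. Finally, $N_i(\vartheta_i)$ is at most $n$ times the number of blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transient}]
For large $k$, put
\[
 \cI_k=[2^k,2^{k+1})\cap\ZZ,\qquad
 \kappa_k=\frac{\gamma\log k}{\log_2k},\qquad
 h_k=\Bigl\lceil\frac{2^k}{\kappa_k}\Bigr\rceil.
\]
The sequence $h_k$ is eventually increasing. On the shells with indices in $\cI_{k-1}\cup\cI_k$, we have $\gamma\lambda(|z|)=(1+o(1))\kappa_k$. Call $i\in\cI_k$ \emph{late} if $\vartheta_i<\infty$ and at most $2h_k$ indices $j\in\cI_{k-1}\cup\cI_k$ satisfy $\vartheta_j>\vartheta_i$. We first bound the probability that a given $i\in\cI_k$ is late. Write $\kappa=\kappa_k$ and $h=h_k$.

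\emph{A supermartingale.} Let $f:[0,\infty)\to[h,\infty)$ be the continuous nonincreasing function specified as follows. It is constant on $[0,i/2]$. It has slope $-1$ on $[i/2,i+1/3]$. Its slope increases linearly from $-1$ to $0$ on $[i+1/3,i+2/3]$. It equals $h$ on $[i+2/3,\infty)$. Thus $f(t)=h+\frac12+i-t$ on $[i/2,i]$, and $f\le h+i\le C\kappa h$.

The function $f$ is concave on $[0,i+1/3]$. For large $i$, a step starting outside $\cA_i$ does not meet the interval $(i+1/3,i+2/3)$, on which $f$ is convex. A step starting in $\cA_i$ changes $a$ by at most $C/r_i$. By \eqref{eq:drift} and the sign of $b_nd(S_n)$,
\[
 \EE[f(a(S_{n+1}))\mid\FF_n]\le f(a(S_n))-b_nd(S_n)\one_{\{i/2\le a(S_n)<i\}}+C_4r_i^{-2}\one_{\{S_n\in\cA_i\}}
\]
for a universal $C_4$. Define
\[
 G_n=\sum_{j<n}\frac{b_jd(S_j)}{f(a(S_j))}\one_{\{i/2\le a(S_j)<i\}},\qquad
 X_n=G_n-\frac{C_4N_i(n)}{hr_i^2}.
\]
Since $1+t\le e^t$, the process $f(a(S_n))e^{X_n}$ is a nonnegative supermartingale. Its maximal inequality gives
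\begin{equation}\label{eq:maximal}
 \PP\bigl(X_n\ge t\text{ for some }n\bigr)\le C\kappa e^{-t}.
\end{equation}

\emph{The cost of a late index.} All terms of $G_n$ are nonnegative. A saturated vertex $z$ with $i/2\le a(z)<i$ contributes exactly
\[
 w(z)=\frac{\lfloor\alpha_1\lambda(|z|)\rfloor\,d_+(z)+\lfloor\alpha_2\lambda(|z|)\rfloor\,d_-(z)}{f(a(z))}.
\]
We have $\int_{i/2}^i dt/f(t)=\log\kappa+O(1)$. So by \eqref{eq:parts},
\[
 \sum_{i/2\le a(z)<i}w(z)=(1+o(1))\,\kappa\log\kappa.
\]
Suppose that $i$ is late. We bound the part of this sum carried by vertices that are unsaturated at time $\vartheta_i$. They lie in shells $\cA_j$ with $\lfloor i/2\rfloor\le j<i$, and these indices belong to $\cI_{k-1}\cup\cI_k$. On such a shell,
\[
 w(z)\le\frac{C\kappa}{r_j^2(h+i-j-1)}.
\]
The at most $2h$ shells with $\vartheta_j>\vartheta_i$ therefore carry at most $C\kappa$ in total. In every other shell, at most $C\epsilon r_j^2$ vertices are unsaturated. Summing over $j$, these vertices carry at most $C\epsilon\kappa\log\kappa$. Hence, with a universal $C_5$,
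\[
 G_{\vartheta_i}\ge(1-C_5\epsilon-o(1))\,\kappa\log\kappa.
\]
Outside the event in Lemma \ref{lem:saturation}, we have $G_{\vartheta_i}-X_{\vartheta_i}\le C_\epsilon i/h\le C_\epsilon\kappa$.

Now $\kappa\log\kappa=(\gamma+o(1))\log k$. Choose $\epsilon,\delta>0$ with $(1-C_5\epsilon)\gamma>1+3\delta$. By \eqref{eq:maximal} and Lemma \ref{lem:saturation}, for large $k$ and all $i\in\cI_k$,
\[
 \PP(i\text{ is late})\le k^{-1-2\delta}.
\]
By Markov's inequality, $\cI_k$ contains at least $h_k$ late indices with probability at most $\kappa_kk^{-1-2\delta}$. This is summable. Almost surely, therefore,
\begin{equation}\label{eq:fewlate}
 \cI_k\text{ contains fewer than }h_k\text{ late indices for all large }k.
\end{equation}

\emph{Recurrence forces many late indices.} Suppose that every vertex is visited infinitely often. Then all $\vartheta_i$ are finite. They tend to infinity, since the walk must reach $\cA_i$ before $\vartheta_i$. Let $t_k$ be the $h_k$-th largest of the numbers $\vartheta_i$, $i\in\cI_k$, counted with multiplicity. As $t_k\to\infty$, we have $t_k\ge t_{k-1}$ for infinitely many $k$.

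For such a $k$, take any $i\in\cI_k$ with $\vartheta_i\ge t_k$. There are at least $h_k$ choices. Fewer than $h_k$ indices $j\in\cI_k$, and fewer than $h_{k-1}\le h_k$ indices $j\in\cI_{k-1}$, satisfy $\vartheta_j>\vartheta_i$. So $i$ is late, contrary to \eqref{eq:fewlate}. Thus the event that every vertex is visited infinitely often has probability zero. By Lemma \ref{lem:dichotomy}, almost surely each vertex is visited only finitely often.
\end{proof}

\section{Extensions}\label{sec:extensions}

In the horizontal-vertical walk \cite{CGLL,Chan}, every vertex has a label $\mathrm H$ or $\mathrm V$. Before each step, the label under the walker is flipped with probability $q$. The walker then makes a symmetric step along the axis named by the new label.

\begin{corollary}\label{cor:hv}
For every $q\in(0,1]$ and every initial labeling, the horizontal-vertical walk almost surely visits every vertex infinitely often and satisfies \eqref{eq:range}.
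\end{corollary}

\begin{proof}
Let $\omega_n(z)$ be $1$ or $-1$ according as the label of $z$ at time $n$ is $\mathrm H$ or $\mathrm V$. The walk is balanced with $b_n=(1-2q)\omega_n(S_n)$. Moreover,
\[
 \EE[\omega_{n+1}(S_n)-\omega_n(S_n)\mid\FF_n]=-2q\,\omega_n(S_n).
\]
Hence $\mu_n(z)=\frac{1-2q}{2q}(\omega_0(z)-\omega_n(z))$ is a charge, bounded by $|1-2q|/q$. Apply Theorem \ref{thm:general}.
\end{proof}

More generally, let every vertex carry a copy of a fixed irreducible finite Markov chain with transition matrix $\Pi$, which advances at each departure. Suppose that the state $y$ prescribes a strength $\beta(y)$, and that $\beta$ has stationary mean zero. Then $(\Pi-I)g=\beta$ has a solution. The change in $g$ at each vertex since time zero is a bounded charge, so the conclusions of Corollary \ref{cor:hv} hold for all initial states.

\begin{remark}
Under the hypothesis of part (ii), let $K=(\log(|S_0|+n))^{1/100}$. The difference $\sum_{j<n}b_j-\sum_z\mu_n(z)$ is a martingale whose first $n$ increments are at most $K+1$ in modulus, for large $n$. Thus
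\[
 \EE\Bigl|\sum_{j<n}b_j\Bigr|\le K\,\EE R_n+(K+1)\sqrt n=o(n).
\]
By the martingale functional central limit theorem, $S_{\lfloor nt\rfloor}/\sqrt n$ converges to Brownian motion with covariance $\frac12I$. In particular, the transient walks of Theorem \ref{thm:transient} have the same scaling limit and the same range asymptotics as simple random walk.
\end{remark}

We do not claim that the exponent $1/100$ in Theorem \ref{thm:main}(ii), or the exponent $1/5$ in Proposition \ref{prop:uniform}(a), is optimal. The partial sums of the stack of $M(2,1,1)$ are unbounded, and its recurrence is not settled here.

\end{document}
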